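\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Homology stability for symplectic groups]{A short proof of homology
stability for symplectic groups over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Schlichting's theorem that
$H_p(\Sp_{2n}R,\Sp_{2n-2}R;\Z)=0$ for $p<2n$ when $R$ is a commutative local
ring with infinite residue field, together with its refinement for symplectic
groups of odd rank. The main step is to specialise a single one-parameter
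family of relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the range of degrees in which the homology of the symplectic
groups over a local ring does not depend on the rank. For a commutative ring
$R$, let $\Sp_{2n}(R)$ be the isometry group of the alternating form
$\langle x,y\rangle=\sum_{i=1}^n(x_{2i-1}y_{2i}-x_{2i}y_{2i-1})$ on $R^{2n}$.
We write $\Sp_{2n-1}(R)$ for the stabiliser of the first basis vector, and we
identify $\Sp_{2n-2}(R)$ with the subgroup fixing the first two. Homology is
integral when no coefficients are shown. We give a new proof of the following
result of Schlichting \cite[Theorem 1.1]{Sch22}; see Theorem \ref{thm:text}
below.

\begin{theorem}
\label{thm:intro}
If $R$ is a commutative local ring with infinite residue field and $n\geq 1$,
then
$$H_p(\Sp_{2n}(R),\Sp_{2n-2}(R))=0\qquad\text{for all } p<2n.$$
\end{theorem}

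We also recover the finer statement \cite[Theorem 7.1]{Sch22}, which includes
the groups of odd rank: for every $n\geq 0$ the inclusions give
\begin{gather}
\label{eqn:even}
H_{2n}(\Sp_{2n}R)\xrightarrow{\cong}H_{2n}(\Sp_{2n+1}R)\xrightarrow{\cong}
H_{2n}(\Sp_{2n+2}R)\xrightarrow{\cong}\cdots,\\
\label{eqn:odd}
H_{2n+1}(\Sp_{2n+1}R)\twoheadrightarrow H_{2n+1}(\Sp_{2n+2}R)
\xrightarrow{\cong}H_{2n+1}(\Sp_{2n+3}R)\xrightarrow{\cong}\cdots.
\end{gather}

Stability for $H_2$ goes back to Matsumoto \cite{Mat69} and van der Kallen
\cite{vdK77}, and the case of $H_3$ is due to Sarwar and Schlichting
\cite{SS21}. Ranges of half the slope of Theorem \ref{thm:intro} were found by
Mirzaii \cite{Mir05} and, over fields, by Essert \cite{Ess13} and Sprehn--Wahl
\cite{SpW20}. Sierra and Wahl \cite{SiW24} obtain a smaller range for a much
larger class of rings. The bound $p<2n$ is often sharp, because the relative
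group in degree $2n$ maps onto the Milnor--Witt $K$-group $K^{MW}_{2n}(R)$
\cite[Theorem 1.2]{Sch22}. That fact is deduced from \cite{Sch17}
independently of stability, and we do not return to it.
\vspace{1ex}

The general plan is that of \cite{SS21,Sch22}, which is modelled on
\cite{NS89}. The group $\Sp_{2n}(R)$ acts on a complex of sequences of vectors
in general position, a sequence of length $q$ has stabiliser $\Sp_{2n-q}(R)$,
and higher differentials have to be ruled out. For even $q$ this is easy
\cite[\S4]{SS21}: the boundary of $q+1$ vectors in a subspace of rank $q$ is a
cycle fixed by all of $\Sp_{2n-q}(R)$. The difficulty lies in odd $q$. There
Schlichting uses $q+1$ vectors in a subspace of rank $q$, of which $q$ lie in a
non-degenerate hyperplane. The resulting relations form a linear system over
the monoid ring of $(R,\cdot)$. He solves it with a theory of quasi-linear
modules, a Limit Theorem for them, and a long induction with determinants and
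Pfaffians \cite[\S\S4--6]{Sch22}.

Our main observation is that the $q$ vectors should be allowed to leave the
hyperplane. Lifting them to heights proportional to a parameter $t$ gives one
relation for each $t$. After clearing denominators and setting $t=0$, this
relation is already the identity we need (Proposition \ref{prop:flat}), so
there is no system to solve. Two further changes shorten the proof. Setting
$t=0$ is justified by a finite difference identity (Proposition
\ref{prop:poly}), which is stronger than quasi-linearity and follows from a
short argument with idempotents. And we shrink the complex slightly, so that
the associated complex of Gram matrices has an explicit contraction.

Several ingredients are borrowed. Sections \ref{sec:seq} and \ref{sec:chains}
adapt \cite[\S\S2--3]{SS21} and \cite[\S\S2--3]{Sch22}. The action of
$(R,\cdot)$ on the odd groups, and the idea of passing to a limit by means of
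alternating sums over subsets, are Schlichting's \cite{Sch17,Sch22}; our
Theorem \ref{thm:spec} takes the place of his Limit Theorem. The cone of a
matrix is the sum with the rank one object in the category of Sierra and Wahl
\cite[\S2]{SiW24}. The idempotents of Section \ref{sec:spec} are those defining
the cross-effects of Eilenberg and Mac Lane \cite{EM54}, applied to a group
resembling the cube groups of Host and Kra \cite{HK05}.

Apart from basic group homology \cite{Bro82}, the proof assumes only two
standard facts. Symplectic matrices have determinant $1$, and a finitely
generated projective module over a local ring with a non-degenerate alternating
form has a symplectic basis \cite[I.3.5]{MH73}.

\section{Admissible sequences}
\label{sec:seq}

We begin by constructing the complex on which the symplectic group acts and by
describing its orbits.
\vspace{1ex}

From now on $R$ is a commutative local ring with infinite residue field $k$,
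and $\Sp_m=\Sp_m(R)$. For $q\leq 2n$ we regard $R^q$ as the span of the basis
vectors $e_1,\dots,e_q$ of $R^{2n}$. Its pointwise stabiliser in $\Sp_{2n}$ is
$\Sp_{2n-q}$. The form on $R^q$ is non-degenerate for even $q$, and it has
radical $Re_q$ for odd $q$. The inclusion $\Sp_m\subset\Sp_{m+1}$ is called
$\eps$.

A square matrix is \emph{alternating} if it is skew-symmetric with zero
diagonal. For a sequence $v=(v_1,\dots,v_q)$ of vectors,
$\Gamma(v)=(\langle v_i,v_j\rangle)$ is its Gram matrix. The operator $d_j$
deletes the $j$-th entry of a sequence, or the $j$-th row and column of a
matrix. On formal sums of either kind we put $d=\sum_j(-1)^{j-1}d_j$, so that
$dd=0$.

\begin{definition}
The \emph{cone} of an alternating $q\times q$ matrix $A$ is
$$cA=\begin{pmatrix}0&{}^t\mathbf 1\\-\mathbf 1&A\end{pmatrix},
\qquad {}^t\mathbf 1=(1,\dots,1).$$
We call $A$ \emph{admissible} if every principal submatrix of $cA$ of even size
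is invertible. The set of admissible $q\times q$ matrices is denoted by $S_q$.
\end{definition}

The sets $S_0$ and $S_1$ have one element each. If $A\in S_q$, then $A$ is
invertible when $q$ is even, while $cA$ and all $d_jA$ are invertible when $q$
is odd.

\begin{lemma}
\label{lem:cone}
The operators $d_j$ and $c$ preserve admissibility, and $dc+cd=1$ on $\Z[S_*]$.
\end{lemma}

\begin{proof}
We have $d_1c=1$ and $d_{j+1}c=cd_j$. This gives the formula and shows that
$d_j$ preserves admissibility. Let $A$ be admissible. A principal submatrix of
$ccA$ of even size is either a principal submatrix of $cA$, or it is $ccB$ for
a principal submatrix $B$ of $A$ of even size. In $ccB$, subtract the second
row from the first and then the second column from the first. The first row
becomes $(0,1,0,\dots,0)$ and the first column becomes
${}^t(0,-1,0,\dots,0)$. Hence $\det ccB=\det B$, which is a unit.
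\end{proof}

A sequence in $R^{2n}$ is \emph{admissible} if its Gram matrix is admissible
and its image in $k^{2n}$ is linearly independent. The second condition is
automatic if the Gram matrix is invertible. Let $U_q(R^{2n})$ be the set of
admissible sequences of length $q$, and put
$$C_q=\Z[U_q(R^{2n})],\qquad Z_q=\ker(d:C_q\to C_{q-1}).$$
These are $\Sp_{2n}$-modules, and $Z_0=C_0=\Z$. An admissible sequence $v$ is
part of a basis, so there is a vector $x$ with $\langle x,v_i\rangle=1$ for all
$i$. In other words,
\begin{equation}
\label{eqn:conevector}
\Gamma(x,v)=c\,\Gamma(v)\quad\text{for some }x\in R^{2n}.
\end{equation}

\begin{lemma}
\label{lem:generic}
Let $0\leq q\leq 2n$ and let $F\subset U_q(R^{2n})$ be finite. There is
$x\in R^{2n}$ such that $\Gamma(x,v)$ is admissible for all $v\in F$. If
$q<2n$, we can arrange in addition that $(x,v)\in U_{q+1}(R^{2n})$ for all
$v\in F$, and the following sequence is exact:
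\begin{equation}
\label{eqn:ses}
0\longrightarrow Z_{q+1}\longrightarrow C_{q+1}\xrightarrow{\ d\ }Z_q
\longrightarrow 0.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $v$, admissibility of $\Gamma(x,v)$ is a Zariski open condition on
the image of $x$ in $k^{2n}$. It can be satisfied, by (\ref{eqn:conevector})
and Lemma \ref{lem:cone}. For $q<2n$, linear independence of $(x,v)$ over $k$
is also a non-empty open condition. Since $k$ is infinite, finitely many
non-empty open subsets of $k^{2n}$ have a common point. Finally, given
$z\in Z_q$, choose $x$ for the sequences occurring in $z$. Then
$(x,z)\in C_{q+1}$ and $d(x,z)=z$.
\end{proof}

\begin{lemma}
\label{lem:witt}
Two elements of $U_q(R^{2n})$ with the same Gram matrix lie in the same
$\Sp_{2n}$-orbit.
\end{lemma}

\begin{proof}
If $q$ is odd, lengthen both sequences as in (\ref{eqn:conevector}). So we may
assume that the common Gram matrix is invertible. The two sequences are then
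bases of non-degenerate submodules. The orthogonal complements of these are
non-degenerate of equal rank, hence isometric.
\end{proof}

A basis $v$ of $R^q$ is a $q\times q$ matrix and so has a determinant. We call
$v$ \emph{normalised} if it is admissible and either $q$ is even or $\det v=1$.

\begin{lemma}
\label{lem:realise}
Let $q\geq 1$ and $A\in S_q$.
\begin{enumerate}
\item If $q$ is odd, then $A$ is the Gram matrix of a sequence $w$ in
$R^{q-1}$, and each $d_jw$ is a normalised basis of $R^{q-1}$.
\item For each $1\leq j\leq q$ there is a normalised basis $v$ of $R^q$ with
$\Gamma(v)=A$ such that $d_jv$ is a normalised basis of $R^{q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the existence of symplectic bases, an invertible alternating matrix of even
size $r$ is the Gram matrix of a basis of $R^r$. For (1), apply this to $d_1A$
to get $w_2,\dots,w_q$, and let $w_1\in R^{q-1}$ be the vector having the
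prescribed pairings with this basis. Each $d_jw$ is a basis because $d_jA$ is
invertible.

For (2) with $q$ odd, take $w$ as in (1) and add $ae_q$ to $w_j$. This does not
change the Gram matrix or $d_jw$. The new sequence has determinant
$\pm a\det(d_jw)$, which is $1$ for a suitable $a$. For $q$ even, take any basis
of $R^q$ with Gram matrix $A$. By the odd case and Lemma \ref{lem:witt}, an
isometry of $R^q$ moves its $j$-th face to a normalised basis of $R^{q-1}$.
\end{proof}

\section{The homology of the chain modules}
\label{sec:chains}

Fix $n\geq 1$ and put $G=\Sp_{2n}$. Our next task is to compute $H_p(G;C_q)$
and the maps induced by $d$.
\vspace{1ex}

Let $K\subset G$ be a subgroup, $L$ a $G$-module and $z\in L$ an element fixed
by $K$. For $\alpha\in H_p(K)$ we write
$$\alpha\times z\in H_p(G;L)$$
for the image of $\alpha$ under the map induced by $K\subset G$ and $\Z\to L$,
$1\mapsto z$. This product is biadditive and natural in $L$. If $z$ is fixed by
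a larger subgroup, we may replace $\alpha$ by its image in the homology of that
subgroup. If $g\in G$ normalises $K$, and $g_*$ is induced by $f\mapsto gfg^{-1}$,
then \cite[III.8.1]{Bro82}
\begin{equation}
\label{eqn:conj}
\alpha\times z=g_*\alpha\times gz.
\end{equation}

Let $\psi$ be the matrix of the form on $R^{2r}$. The group $\Sp_{2r+1}$
consists of the matrices
$$[a,u,M]=\begin{pmatrix}1&a&{}^tu\,\psi M\\0&1&0\\0&u&M\end{pmatrix},
\qquad a\in R,\quad u\in R^{2r},\quad M\in\Sp_{2r},$$
and they multiply by the rule
\begin{equation}
\label{eqn:law}
[a,u,M]\,[a',u',M']=[\,a+a'+\langle u,Mu'\rangle,\ u+Mu',\ MM'\,].
\end{equation}
Thus $\rho[a,u,M]=M$ is a retraction onto $\Sp_{2r}$, and every $t\in R$ defines
an endomorphism
$$\delta_t[a,u,M]=[t^2a,tu,M]$$
of $\Sp_{2r+1}$. We have $\delta_s\delta_t=\delta_{st}$, $\delta_1=1$ and
$\delta_0=\eps\rho$. For a unit $t$, the map $\delta_t$ is conjugation by
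$\operatorname{diag}(t,t^{-1},1,\dots,1)\in\Sp_{2r+2}$. The induced map on
homology is also written $\delta_t$.

\begin{lemma}
\label{lem:change}
Let $q\leq 2n$, let $v,w$ be admissible bases of $R^q$ with
$\Gamma(v)=\Gamma(w)$, and let $\alpha\in H_p(\Sp_{2n-q})$. In $H_p(G;C_q)$ we
have
$$\alpha\times v=\begin{cases}\alpha\times w&\text{if $q$ is even,}\\
\delta_t\alpha\times w,\quad t=\det w/\det v,&\text{if $q$ is odd.}\end{cases}$$
\end{lemma}

\begin{proof}
If $g\in G$ is the identity on $(R^q)^\perp$, then it commutes with every
$f\in\Sp_{2n-q}$. Indeed, $f-1$ kills $R^q$ and has image in $(R^q)^\perp$,
while $g-1$ kills $(R^q)^\perp$ and has image in $R^q$. So
$(f-1)(g-1)=0=(g-1)(f-1)$. For even $q$ there is such a $g$ with $gv=w$, and
(\ref{eqn:conj}) gives the claim.

Let $q$ be odd. Applying (\ref{eqn:conj}) to the diagonal matrix that scales
$e_q$ by $t$ and $e_{q+1}$ by $t^{-1}$, we reduce to the case $t=1$. By Lemma
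\ref{lem:witt} there is an isometry $g$ of $R^{q+1}$ with $gv=w$. Extend it by
the identity on $(R^{q+1})^\perp$. On $R^q$ it has determinant $1$ and preserves
the radical $Re_q$. On $R^q/Re_q$ it is symplectic, so it has determinant $1$
there too. Hence $ge_q=e_q$. Therefore $g$ is the identity on
$(R^q)^\perp=Re_q\oplus(R^{q+1})^\perp$, and (\ref{eqn:conj}) applies again.
\end{proof}

\begin{corollary}
\label{cor:shapiro}
For $0\leq q\leq 2n$ there is an isomorphism
$$H_p(\Sp_{2n-q})\otimes\Z[S_q]\xrightarrow{\cong}H_p(G;C_q)$$
sending $\alpha\otimes\Gamma(v)$ to $\alpha\times v$ for every normalised basis
$v$ of $R^q$. For $q\geq 1$ these isomorphisms identify
$d_*:H_p(G;C_q)\to H_p(G;C_{q-1})$ with $\eps_*\otimes d$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:witt} and \ref{lem:realise}, the orbits of $G$ on
$U_q(R^{2n})$ are indexed by $S_q$. Each contains a normalised basis of $R^q$,
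whose stabiliser is $\Sp_{2n-q}$. Shapiro's lemma gives the isomorphism, and
Lemma \ref{lem:change} shows that the choice of basis does not matter. Given
$A\in S_q$ and $j$, take $v$ as in Lemma \ref{lem:realise}(2). Then
$(d_j)_*(\alpha\times v)=\eps_*\alpha\times d_jv$, which corresponds to
$\eps_*\alpha\otimes d_jA$.
\end{proof}

\section{The Specialisation Theorem}
\label{sec:spec}

Here we show that $\delta_t$ acts on homology as a polynomial function of $t$,
in the sense of finite differences. It follows that identities which hold for
general $t$ also hold for $t=0$.
\vspace{1ex}

Let $K$ be a group and $L$ a $K$-module. An endomorphism $\pi$ of the pair
$(K,L)$ consists of endomorphisms of the groups $K$ and $L$ with
$\pi(gx)=\pi(g)\pi(x)$. It acts on $H_p(K;L)$. We say that $\pi$ acts
\emph{trivially} on a group if it acts as the identity.

\begin{lemma}
\label{lem:idem}
Let $\pi_1,\dots,\pi_N$ be commuting idempotent endomorphisms of $(K,L)$. Let
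$1=K_0\subset\dots\subset K_\ell=K$ be normal subgroups of $K$, each mapped into
itself by every $\pi_i$. Suppose that at most $\lambda$ of the $\pi_i$ act
non-trivially on $L$, and that for each $j$ at most $\kappa$ of them act
non-trivially on $K_j/K_{j-1}$. If $N>\lambda+\kappa p$, then
$\Pi=\prod_{i=1}^N(1-\pi_i)$ is zero on $H_p(K;L)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=0$, the only homology group is $H_0=L$, and
some $\pi_i$ acts trivially on it. If $\ell\geq 1$, the $\pi_i$ act on the
Hochschild--Serre spectral sequence
$$E^2_{r,s}=H_r(K/K_1;H_s(K_1;L))\Rightarrow H_{r+s}(K;L).$$
At most $\lambda+\kappa s$ of them act non-trivially on $H_s(K_1;L)$. For $s=0$
this holds because $H_0(K_1;L)$ is a quotient of $L$. For $s\geq 1$ it holds
because all but at most $\lambda+\kappa$ act trivially on both $K_1$ and $L$. By
induction, $\Pi$ is zero on $E^2_{r,s}$ whenever $r+s=p$. Hence $\Pi$ is
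nilpotent on $H_p(K;L)$. It is also idempotent, so it is zero.
\end{proof}

\begin{proposition}
\label{prop:poly}
Let $P\in R[X]$ have degree at most $m$, let $N>2mp$, and let
$t_1,\dots,t_N\in R$. Put $t_J=\sum_{i\in J}t_i$. Then
$$\sum_{J\subset\{1,\dots,N\}}(-1)^{|J|}\,\delta_{P(t_J)}=0
\qquad\text{on } H_p(\Sp_{2r+1}).$$
\end{proposition}

\begin{proof}
Let $K\subset\Sp_{2r+1}(R[X_1,\dots,X_N])$ consist of those $[a,u,M]$ for which
$a$ has total degree at most $2m$, the entries of $u$ have total degree at most
$m$, and $M$ is constant. By (\ref{eqn:law}) this is a subgroup. The
substitutions $\pi_i:X_i\mapsto 0$ are commuting idempotent endomorphisms of
$K$.

Form a chain of subgroups from $1$ to $K$ by first allowing the monomials of $a$
one at a time, then the monomials of $u$ one at a time, and finally $M$. These
subgroups are preserved by the $\pi_i$. They are normal, because the elements
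$[a,0,1]$ are central and the conjugates of $[a,u,1]$ have the form $[a',Mu,1]$
with $M$ constant. The successive quotients are groups $R\mu$ and $R^{2r}\mu$,
for monomials $\mu$ of degree at most $2m$, and lastly $\Sp_{2r}$. The map
$\pi_i$ acts trivially on $\Sp_{2r}$, and it acts trivially on $R\mu$ and
$R^{2r}\mu$ unless $X_i$ divides $\mu$. So Lemma \ref{lem:idem} applies with
$L=\Z$, $\lambda=0$ and $\kappa=2m$, and $\Pi=0$ on $H_p(K)$.

Put $Q=P(X_1+\dots+X_N)$. Define $\sigma:\Sp_{2r+1}\to K$ by
$[a,u,M]\mapsto[Q^2a,Qu,M]$, and let $\tau:K\to\Sp_{2r+1}$ be evaluation at
$X_i=t_i$. These are homomorphisms with
$\tau\circ\prod_{i\notin J}\pi_i\circ\sigma=\delta_{P(t_J)}$. The sum in the
proposition is therefore $(-1)^N\tau_*\Pi\sigma_*=0$.
\end{proof}

We say that a statement holds for \emph{almost all} $t\in R$ if it holds for all
$t$ outside finitely many residue classes modulo the maximal ideal.

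\begin{theorem}[Specialisation Theorem]
\label{thm:spec}
Let $\alpha\in H_p(\Sp_{2r+1})$, let $P_1,\dots,P_s\in R[X]$, and let
$h_1,\dots,h_s$ be homomorphisms from $H_p(\Sp_{2r+1})$ to one abelian group. If
$$f(t)=\sum_{j=1}^sh_j\bigl(\delta_{P_j(t)}\alpha\bigr)$$
vanishes for almost all $t\in R$, then $f(0)=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:poly} there is $N$ such that
$\sum_J(-1)^{|J|}f(t_J)=0$ for all $t_1,\dots,t_N\in R$. Choose the $t_i$ one
after another so that no $t_J$ with $J\neq\emptyset$ lies in an exceptional
residue class. This is possible because each step excludes only finitely many
elements of $k$. The only term left in the sum is $f(t_\emptyset)=f(0)$.
\end{proof}

\begin{corollary}
\label{cor:delta0}
The map $\eps_*:H_p(\Sp_{2r+1})\to H_p(\Sp_{2r+2})$ satisfies
$\eps_*\delta_0=\eps_*$.
\end{corollary}

\begin{proof}
Inner automorphisms act trivially on homology, so
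$\eps_*\delta_t\alpha-\eps_*\delta_1\alpha=0$ for all units $t$. Now specialise
to $t=0$.
\end{proof}

\section{Flattening}
\label{sec:flat}

This section contains the main step of the proof. For $1\leq q\leq 2n$ we
factor $d_*$ as
$$H_p(G;C_q)\xrightarrow{\ \ffi\ }H_p(G;Z_{q-1})\xrightarrow{\ \iota\ }
H_p(G;C_{q-1}),$$
and we show that $\ffi$ and $d_*=\iota\ffi$ have the same kernel.
\vspace{1ex}

Let $q<2n$ be odd, and let $w$ be a sequence of $q$ vectors in $R^q$ with
admissible Gram matrix. Even if $w$ is not a basis, its faces $d_jw$ have
invertible Gram matrices and so are admissible. Hence $dw$ is an element of
$Z_{q-1}$ fixed by $\Sp_{2n-q}$. If $w$ lies in $R^{q-1}$, then $dw$ is fixed by
$\Sp_{2n-q+1}$.

\begin{proposition}
\label{prop:flat}
Let $q<2n$ be odd, let $v$ be an admissible basis of $R^q$, and let $\bar v$ be
its projection to $R^{q-1}$ along $e_q$. For every $\alpha\in H_p(\Sp_{2n-q})$
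we have
$$\alpha\times dv=\eps_*\alpha\times d\bar v\qquad\text{in } H_p(G;Z_{q-1}).$$
\end{proposition}

\begin{proof}
For $t\in R$, let $v(t)$ be obtained from $v$ by multiplying the
$e_q$-coordinate of every vector by $t$. Then $v(0)=\bar v$ and
$\det v(t)=t\det v$. Since $e_q$ lies in the radical of $R^q$, we have
$\Gamma(v(t))=\Gamma(v)$.

The faces $d_j\bar v$ are admissible bases of $R^{q-1}$. By Lemma
\ref{lem:generic}, applied to $R^{q-1}$, there is $y\in R^{q-1}$ such that
$\Gamma(y,d_j\bar v)$ is admissible for all $j$. Put $x=y+e_q$ and
$$w_j(t)=(x,d_jv(t)),\qquad 1\leq j\leq q.$$
The Gram matrix of $w_j(t)$ is $\Gamma(y,d_j\bar v)$ for every $t$, and $w_j(0)$
is a basis of $R^q$. So $\det w_j(t)=P_j(t)\det w_j(0)$ for a polynomial
$P_j\in R[X]$ with $P_j(0)=1$. The identity $dd(x,v(t))=0$ reads
\begin{equation}
\label{eqn:relation}
dv(t)=\sum_{j=1}^q(-1)^{j-1}dw_j(t)\qquad\text{in } Z_{q-1},
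\text{ for all } t\in R.
\end{equation}

Put $P=P_1\cdots P_q$ and $Q_j=X\prod_{i\neq j}P_i$. For almost all $t$, the
elements $t$ and $P_j(t)$ are units, so that $v(t)$ and all $w_j(t)$ are bases
of $R^q$. For such $t$, applying $\ffi$ to the formula of Lemma
\ref{lem:change} gives
\begin{align*}
\delta_{P(t)}\alpha\times dv&=\delta_{tP(t)}\alpha\times dv(t),\\
\delta_{Q_j(t)}\alpha\times dw_j(0)&=\delta_{tP(t)}\alpha\times dw_j(t).
\end{align*}
By (\ref{eqn:relation}), it follows that for almost all $t$
$$\delta_{P(t)}\alpha\times dv
=\sum_{j=1}^q(-1)^{j-1}\,\delta_{Q_j(t)}\alpha\times dw_j(0).$$
The cycles in this equation do not depend on $t$. By Theorem \ref{thm:spec}, the
equation therefore holds for $t=0$. As $P(0)=1$ and $Q_j(0)=0$, we obtain
$$\alpha\times dv=\delta_0\alpha\times\sum_{j=1}^q(-1)^{j-1}dw_j(0)
=\delta_0\alpha\times d\bar v,$$
using (\ref{eqn:relation}) at $t=0$. Since $d\bar v$ is fixed by
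$\Sp_{2n-q+1}$, the last class equals $\eps_*\delta_0\alpha\times d\bar v$. This
is $\eps_*\alpha\times d\bar v$ by Corollary \ref{cor:delta0}.
\end{proof}

\begin{proposition}
\label{prop:kernel}
For $1\leq q\leq 2n$ and all $p$, the map $\ffi:H_p(G;C_q)\to H_p(G;Z_{q-1})$
vanishes on the kernel of $d_*=\iota\ffi$.
\end{proposition}

\begin{proof}
We identify $d_*$ with $\eps_*\otimes d$ by Corollary \ref{cor:shapiro}. Let
$\xi$ lie in its kernel. By Lemma \ref{lem:cone} we have
$\xi=(1\otimes dc)\xi+(1\otimes cd)\xi$, and the second summand is killed by
$\eps_*\otimes 1$. Since $\Z[S_q]$ is free, $\xi$ is a sum of elements of two
types:
\begin{enumerate}
\item[(a)] $\alpha\otimes dB$ with $B\in S_{q+1}$;
\item[(b)] $\alpha\otimes A$ with $A\in S_q$ and $\eps_*\alpha=0$.
\end{enumerate}

Let $q$ be even. Then $\eps_*$ has the left inverse $\rho_*$, so elements of
type (b) are zero. For type (a), use Lemma \ref{lem:realise}(1) to write
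$B=\Gamma(w)$ with $w$ in $R^q$. The faces of $w$ are normalised bases of $R^q$.
So $\alpha\otimes dB$ corresponds to $\alpha\times dw$, and $\ffi$ sends this to
$\alpha\times ddw=0$.

Let $q$ be odd. Elements of type (b) are killed by $\ffi$, by Proposition
\ref{prop:flat}. In type (a) we may therefore replace $\alpha$ by
$\delta_0\alpha=\eps_*\rho_*\alpha$, since
$\eps_*(\alpha-\delta_0\alpha)=0$ by Corollary \ref{cor:delta0}. As
$q+1\leq 2n$, we have
$\eps_*\rho_*\alpha\otimes dB=d_*(\rho_*\alpha\otimes B)$. Finally
$\ffi\, d_*=0$, because the composite $C_{q+1}\to C_q\to Z_{q-1}$ is zero.
\end{proof}

\section{Homology stability}

Theorem \ref{thm:intro} now follows by dimension shifting.

\begin{lemma}
\label{lem:shift}
Let $p,q\geq 0$ with $p+q<2n$. Then $\ffi:H_p(G;C_{q+1})\to H_p(G;Z_q)$ is
surjective and $\iota:H_p(G;Z_q)\to H_p(G;C_q)$ is injective.
\end{lemma}

\begin{proof}
We use induction on $p$. From (\ref{eqn:ses}) we get the exact sequence
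$$H_p(G;C_{q+1})\xrightarrow{\ffi}H_p(G;Z_q)\longrightarrow
H_{p-1}(G;Z_{q+1})\xrightarrow{\iota}H_{p-1}(G;C_{q+1}).$$
The last map is injective, trivially if $p=0$ and by induction otherwise. Hence
$\ffi$ is surjective. By Proposition \ref{prop:kernel}, $\iota$ is injective on
the image of $\ffi$, which is all of $H_p(G;Z_q)$.
\end{proof}

\begin{theorem}
\label{thm:text}
Let $R$ be a commutative local ring with infinite residue field, let $n\geq 1$,
and consider the maps
$$H_p(\Sp_{2n-2}(R))\longrightarrow H_p(\Sp_{2n-1}(R))\longrightarrow
H_p(\Sp_{2n}(R)).$$
For $p\leq 2n-2$ both are isomorphisms. For $p=2n-1$ the second map and the
composite are surjective. Consequently
$H_p(\Sp_{2n}(R),\Sp_{2n-2}(R))=0$ for $p<2n$, and \textup{(\ref{eqn:even})} and
\textup{(\ref{eqn:odd})} hold.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:shapiro}, the second map is
$\ffi:H_p(G;C_1)\to H_p(G;Z_0)$. It is surjective for $p\leq 2n-1$, by Lemma
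\ref{lem:shift} with $q=0$.

Let $p\leq 2n-2$. By the same lemma with $q=1$, the group $H_p(G;Z_1)$ is
isomorphic to the image of $d_*:H_p(G;C_2)\to H_p(G;C_1)$. This map is
$\eps_*\otimes d$, and $d=d_1-d_2$ is zero on $\Z[S_2]$ because $S_1$ has a
single element. So $H_p(G;Z_1)=0$, and the long exact sequence of
(\ref{eqn:ses}) for $q=0$ shows that the second map is injective.

The first map has the left inverse $\rho_*$, so it is injective. Since
$\delta_0=\eps\rho$, Corollary \ref{cor:delta0} shows that the composite has the
same image as the second map. Hence the composite is surjective for
$p\leq 2n-1$. For $p\leq 2n-2$ the second map is an isomorphism, so the first is
surjective as well. The remaining assertions follow from the long exact sequence
of the pair and by letting $n$ vary.
\end{proof}

\end{document}
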